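# Optimal bounds on the equilibration time from photoinduced reflectivity transients in manganite films

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanosecond equilibration in Nd₀.₅Sr₀.₅MnO₃ has been inferred from the different temperature dependences of the photoinduced reflectivity on the ns and μs timescales. We replace this qualitative argument by an exact criterion. For a film with $n+1$ coupled heat reservoirs, $n+1$ explicit inequalities on $n+1$ samples of the transient give the best possible lower bound on the equilibration time. The couplings and the individual optical coefficients need not be known, and the latter may have any signs. Heat transport enters through an error term, and the equilibrium level follows from the out-of-phase lock-in signal and one optical phase. That phase is indispensable: without it, a film in exact local equilibrium can reproduce any pair of ns and μs amplitudes.

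## I. Introduction

How quickly carriers, lattice and spins reach a common temperature is a long-standing question in the time-resolved spectroscopy of manganites [1–7]. Mertelj *et al.* [1] found that the μs response of a Nd₀.₅Sr₀.₅MnO₃ film peaks just below the metal-insulator transition, while the response at 250 ps does not. They concluded that equilibration takes nanoseconds. Magneto-optical experiments later resolved slow spin dynamics in other manganites [3–5]. The nanosecond part of the reflectivity, however, has been assigned both to long-lived quasiparticles [6] and to heat diffusion [7].

Quantitative analyses fit a chosen model. The lock-in signal of a modulated pulse train is well understood [8,9], and a recent framework combines it with multilayer optics, two-temperature dynamics and a local sensitivity analysis [10]. A good fit does not exclude a different model with faster equilibration.

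Rigorous bounds that cover whole classes of decays are available when the spectral weights are positive [11]. Reflectivity transients, in contrast, contain components of both signs. For signed amplitudes, error estimates for Prony-type fitting are typically of first order in the noise [12].

Here we determine exactly what a short, noisy transient with signed amplitudes implies about the equilibration time. To our knowledge this criterion is new. We also derive the calibration that it requires, and show that the comparison made in Ref. [1] is not sufficient on its own. The work is analytical and contains no new measurements.

## II. Theoretical

We consider a homogeneous film $0<z<d$ in linear response, with one-dimensional heat flow. Time is counted from the end of the sub-ps relaxation. Reservoir 0, consisting of carriers and phonons, receives the pump energy density $a(z)$ and carries the heat current $j$. There are $n$ further reservoirs, such as spins or polarons. As in the three-temperature model [13], the temperature rises obey

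$$C_i\,\partial_t\theta_i=-\sum_{k=0}^nK_{ik}\theta_k+\delta_{i0}\,[a(z)\delta(t)-\partial_z j]. \tag{1}$$

The matrix $K$ is symmetric and positive semidefinite, and it annihilates only uniform temperatures. Otherwise it is arbitrary. We write $C=\sum_iC_i$ and $F=\int a\,dz$.

The local relaxation rates $0<\lambda_1\le\dots\le\lambda_n$ are the nonzero eigenvalues of the matrix $K_{ik}/C_i$. The *equilibration time* is $\tau_{\rm eq}=1/\lambda_1$.

The probe senses the complex reflection amplitude $r$:

$$S(t)\equiv\frac{2\Delta r}{r}=\sum_i\gamma_i\int_0^d w(z)\,\theta_i(z,t)\,dz,\qquad \frac{\Delta R}{R}={\rm Re}\,S. \tag{2}$$

The complex weight $w$ is proportional to the square of the probe field [14] and is normalized to $\int w\,dz=1$. The $\gamma_i$ are unknown complex numbers. We define

$$\Gamma=\sum_i\gamma_i=|\Gamma|e^{i\varphi},\qquad \bar a=\int wa\,dz,\qquad \Lambda=\bar a\,d/F,$$

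and assume $\bar a\neq0$. The number $\Lambda$ is fixed by linear optics. Since $\Gamma$ is proportional to the temperature derivative of the complex refractive index, $\varphi$ can be obtained by static ellipsometry.

Without heat transport the signal would be a function $S_0(t)$ with

$${\rm Re}\,S_0(t)=U_\infty+D(t),\qquad D(t)=\sum_{k=1}^nb_ke^{-\lambda_kt},\qquad U_\infty={\rm Re}(\bar a\Gamma/C). \tag{3}$$

Two auxiliary results connect Eq. (3) with the measured quantities.

*Heat transport.* For delays up to $L$, let $M=\max|S|$ and

$$J(t)=\frac1{\bar a}\int w\,\partial_zj\,dz,\qquad \ell=\int_0^L|J|\,dt .$$

Thus $\ell$ is the fraction of the probe-weighted heat that is moved within the delay window. For any transport law with $\ell<1$,

$$|S(t)-S_0(t)|\le \frac{\ell M}{1-\ell},\qquad 0\le t\le L. \tag{4}$$

*Equilibrium level.* Let $t_r$ be the pulse separation, $\omega$ the angular modulation frequency, and $-B$ the out-of-phase lock-in signal at negative delay. Assume Fourier conduction, any interface resistance, and a thick substrate of effusivity $\beta$. If ${\rm Re}\,\Gamma\ne0$, then

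$$U_\infty=\frac BN\,({\rm Re}\,\Lambda-{\rm Im}\,\Lambda\,\tan\varphi)\,[1+O(\omega)],\qquad N=\frac{Cd}{\beta\,t_r\sqrt{2\omega}}. \tag{5}$$

The fluence, the film conductivity, the interface resistance and $K$ are all absent from the leading term.

We now sample the transient at any delays $t_0<\dots<t_n$ and subtract the level (5). The resulting numbers satisfy

$$x_j=D(t_j)+\xi_j+\xi,\qquad |\xi_j|\le\varepsilon,\quad|\xi|\le\eta. \tag{6}$$

The tolerance $\varepsilon$ covers noise, the transport error (4), background subtraction and any acoustic signal. The tolerance $\eta$ covers the error in $U_\infty$.

For a trial time $\tau$ and $m=0,\dots,n$, define vectors $p^{(m)}$ by

$$p^{(m)}_j=\frac{e^{t_j/\tau}}{\prod_{i=n-m,\;i\ne j}^{n}(t_j-t_i)}\quad(j\ge n-m),\qquad p^{(m)}_j=0\quad(j<n-m).$$

Then $p^{(m)}\!\cdot x$ is the divided difference of $e^{t_j/\tau}x_j$ over the last $m+1$ delays. The largest error that Eq. (6) allows in a combination $p\cdot x$ is

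$$E[p]=\varepsilon\sum_j|p_j|+\eta\,\Big|\sum_jp_j\Big| .$$

**Main result.** *(i) If, for one sign $\sigma=\pm1$,*

$$\sigma\,p^{(m)}\!\cdot x>E[p^{(m)}]\qquad\text{for all }m=0,\dots,n, \tag{7}$$

*then $\tau_{\rm eq}\ge\tau$.*

*(ii) If Eq. (7) fails for both signs, then for every $\varepsilon'>\varepsilon$ there is a system of $n+1$ reservoirs with $\tau_{\rm eq}<\tau$ that satisfies Eq. (6) with tolerances $\varepsilon'$ and $\eta$. Its values of $C_0<C$ and $\Gamma$ can be prescribed.*

The supremum of the times $\tau$ that pass the test is therefore the best bound that follows from Eq. (6).

An important case is a *plateau*: over a window of length $L$ the transient stays at a distance $|x|$ from the equilibrium level, with any residual variation included in $\varepsilon$. If $|x|-\eta>\varepsilon$, equally spaced delays give

$$\tau_{\rm eq}\ \ge\ \frac{L}{2n\,{\rm artanh}\!\left[\left(\dfrac{\varepsilon}{|x|-\eta}\right)^{1/n}\right]}. \tag{8}$$

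Finally, we call the probe *energy-like* if it senses reservoirs $1,\dots,n$ only through their total energy, so that $\gamma_i=\rho\,C_i$ for $i\ge1$. In that case part (i) and Eq. (8) hold in their $n=1$ form for any number of reservoirs.

## III. Discussion

We derive these statements in order of increasing timescale and then apply them to Nd₀.₅Sr₀.₅MnO₃.

*The delay window.* Let $\psi^{(k)}$ be the eigenvectors of $K_{il}/C_i$, orthonormal with weights $C_i$, with $\lambda_0=0$ and $\psi^{(0)}_i=C^{-1/2}$. A unit energy density placed in reservoir 0 produces the temperatures

$$v_i(t)=\sum_{k=0}^n\psi^{(k)}_i\psi^{(k)}_0e^{-\lambda_kt}. \tag{9}$$

Hence $S_0=\bar a\sum_i\gamma_iv_i$, which gives Eq. (3).

Multiplying Eq. (1) by $w$ and integrating over $z$ yields the transport-free equations with the source $\bar a[\delta(t)-J(t)]$. Therefore

$$S(t)=S_0(t)-\int_0^tS_0(t-t')J(t')\,dt' .$$

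It follows that $|S-S_0|\le\ell\max|S_0|$ and $\max|S_0|\le M+\ell\max|S_0|$. These two inequalities prove Eq. (4).

*Proof of part (i).* We use the classical fact that a nonzero real combination of $k$ distinct real exponentials has at most $k-1$ real zeros, counted with multiplicity [15]. The idea of annihilating exponentials is Prony's, and the zero counting is a standard tool in the theory of Descartes systems [16].

Suppose that $\tau_{\rm eq}<\tau$. By merging equal rates and adding terms of zero amplitude, we may assume that the rates lie in the connected set

$$\Omega=\{1/\tau<\lambda_1<\dots<\lambda_n\}.$$

The $n\times(n+1)$ matrix $e^{-\lambda_kt_j}$ has rank $n$. Up to a factor there is thus a unique $p\neq0$ with

$$\sum_jp_je^{-\lambda_kt_j}=0,\qquad k=1,\dots,n. \tag{10}$$

Equation (6) then requires $|p\cdot x|\le E[p]$.

The vectors $p^{(m)}$ form a triangular basis, so $p=\sum_m\alpha_mp^{(m)}$. The key step is to show that all $\alpha_m$ have the same sign. Put $u_l=t_n-t_{n-l}$, so that $0=u_0<\dots<u_n$, and define

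$$f(\mu)=\sum_jp_je^{-t_j/\tau}e^{\mu(t_n-t_j)}=\sum_m(-1)^m\alpha_m\,[u_0,\dots,u_m]\,e^{\mu u},$$

where the bracket denotes the divided difference in $u$.

By Eq. (10), $f$ has the $n$ positive zeros $\mu=\lambda_k-1/\tau$. All its $n+1$ coefficients are therefore nonzero. We choose the sign of $p$ so that the coefficient of $e^{\mu u_n}$ has the sign $(-1)^n$. Let

$$f_m=\prod_{l<m}(\partial_\mu-u_l)\,f .$$

This operator multiplies $e^{\mu u}$ by $\prod_{l<m}(u-u_l)$. The divided difference of that polynomial over $u_0,\dots,u_k$ is $\delta_{km}$, so

$$f_m(0)=(-1)^m\alpha_m .$$

Rolle's theorem, applied successively to $e^{-u_l\mu}f_l$, gives $f_m$ at least $n-m$ distinct positive zeros. Since $f_m$ contains only $n+1-m$ exponentials, these zeros are simple and there are no others.

For large $\mu$ the sign of $f_m$ is $(-1)^n$, because $u_n>u_l$ for $l<m$. After $n-m$ sign changes, its sign at $\mu=0$ is $(-1)^m$. Hence $\alpha_m>0$ for every $m$.

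Equation (7) and the triangle inequality now give

$$\sigma\,p\cdot x>\sum_m\alpha_mE[p^{(m)}]\ge E[p],$$

which is a contradiction. This proves part (i).

*Proof of part (ii).* The vector just constructed has $p_n=\sum_m\alpha_mp^{(m)}_n>0$. Normalized by $\sum|p_j|=1$, it is continuous on $\Omega$. We first show that a positive multiple of each $p^{(m)}$ is a limit of such vectors.

As $\lambda_n\to\infty$, we have $e^{-\lambda_n(t_j-t_0)}\to\delta_{j0}$. Any limit point of $p$ then has $p_0=0$ and $p_n\geq 0$, and it annihilates the other $n-1$ exponentials. It is therefore the normalized solution of Eq. (10) for those rates and the delays $t_1,\dots,t_n$.

After $n-m$ such steps we let the remaining $m$ rates tend to $1/\tau$. Taking divided differences of Eq. (10) in the rate shows that the limit annihilates $t^le^{-t/\tau}$ for all $l<m$. This identifies it as a positive multiple of $p^{(m)}$.

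Let $E'$ denote $E$ with $\varepsilon$ replaced by $\varepsilon'$. The two subsets of $\Omega$ on which $p\cdot x\ge E'[p]$ and $p\cdot x\le-E'[p]$ are closed in $\Omega$ and disjoint. If Eq. (7) fails for both signs, the limits above show that neither subset is all of $\Omega$. Since $\Omega$ is connected, they cannot cover it.

For some rates, therefore, the number $h=p\cdot x/E'[p]$ satisfies $|h|<1$. Choose

$$\xi_j=h\,\varepsilon'\,{\rm sgn}\,p_j,\qquad \xi=h\,\eta\;{\rm sgn}\sum_jp_j .$$

The vector $x_j-\xi_j-\xi$ is orthogonal to $p$, so it equals $\sum_kb_ke^{-\lambda_kt_j}$ for some real $b_k$.

It remains to realize these rates and amplitudes physically. Choose $0<\nu_1<\lambda_1<\dots<\nu_n<\lambda_n$ with $\prod_k(\lambda_k/\nu_k)=C/C_0$. This is possible because the product takes every value above 1. Define $g_i$ by

$$C_0\prod_{k=1}^n\frac{\lambda_k-\lambda}{\nu_k-\lambda}=C_0+\sum_{i=1}^n\frac{g_i}{\nu_i-\lambda}. \tag{11}$$

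Interlacing makes every $g_i$ positive. Give reservoir $i$ the heat capacity $g_i/\nu_i$ and couple it to reservoir 0 with conductance $g_i$. Setting $\lambda=0$ shows that the total heat capacity is $C$.

The vector $\psi_i=\nu_i\psi_0/(\nu_i-\lambda)$ is an eigenvector whenever the expression (11) vanishes. The rates are thus the $\lambda_k$, and every $\psi_0^{(k)}$ is nonzero. Because the eigenvectors form a basis, the $n+1$ numbers $\sum_i\gamma_i\psi_i^{(k)}$ can be chosen freely. By Eq. (9), they can be set to give the required $b_k$ and $\Gamma$. This proves part (ii).

*Special cases.* For delays spaced by $L/n$, the entry $p^{(m)}_{n-l}$ is proportional to $\binom ml(-q)^l$ with $q=e^{-L/(n\tau)}$. For $x_j=x$, the test becomes

$$(|x|-\eta)(1-q)^m>\varepsilon(1+q)^m .$$

The case $m=n$ is the most restrictive, and it gives Eq. (8).

For an energy-like probe, energy conservation gives $S_0=\bar a[\rho+(\gamma_0-\rho C_0)v_0]$. By Eq. (9), all $b_k$ then share one sign. The two-point test implies that $\sigma e^{t/\tau}D(t)$ is positive at $t_1$ and larger there than at $t_0$. This is impossible if every $\lambda_k>1/\tau$.

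This last argument is the familiar effective-mass bound for positive spectra [11], which Eq. (7) extends to signed amplitudes. An energy-like probe is plausible in manganites, whose optical weight follows the double-exchange kinetic energy [17], but it is an additional assumption.

Some restriction on $n$ or on the amplitudes is unavoidable. Any $k$ samples can be interpolated by $k$ arbitrarily fast exponentials, and Eq. (11) realizes them all.

*The μs timescale.* At negative delay the in-phase background $X$ and the signal $B$ are sums over earlier pulses [8,9]:

$$X-iB=\sum_{m\ge1}{\rm Re}\,S(mt_r)\,e^{-im\omega t_r}. \tag{12}$$

We therefore need $S$ at long times. Denote Laplace transforms by hats. The block of $K$ with $i,k\ge1$ is positive definite, so $\hat\theta_i=\chi_i(s)\hat\theta_0$, where $\chi_i$ is analytic near $s=0$ and $\chi_i(0)=1$.

Let $\kappa$ be the film conductivity, $R_K$ the interface resistance and $\theta_s$ the temperature of the substrate surface. Summing Eq. (1) over $i$ gives

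$$-\kappa\hat\theta_0''+s\sum_iC_i\chi_i\,\hat\theta_0=a,\qquad \hat\theta_0'(0)=0,\qquad \hat\theta_0(d)+R_K\kappa\,\hat\theta_0'(d)=\hat\theta_s .$$

This problem is uniquely solvable at $s=0$, where the source-free solution is uniform. Consequently

$$\hat\jmath(d)=\tilde F(s)-s\,c(s)\hat\theta_s,\qquad \hat S=P(s)+\tilde\Gamma(s)\hat\theta_s .$$

All four coefficients are analytic near $s=0$, with $\tilde F(0)=F$ and $\tilde\Gamma(0)=\Gamma$. The substrate imposes $\hat\jmath(d)=\beta\sqrt s\,\hat\theta_s$, so

$$\hat S=P+\frac{\tilde\Gamma\tilde F}{\beta\sqrt s+s\,c}. \tag{13}$$

The generator of the heat flow is self-adjoint and nonnegative in the heat-capacity-weighted norm. Hence $S(t)$ is a superposition of terms $e^{-\lambda t}$, $\lambda\ge0$, with a finite complex measure. There is no atom at $\lambda=0$, since $s\hat S\to0$. For small $\lambda$ the jump of Eq. (13) at $s=-\lambda$ gives the density

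$$\frac{\tilde\Gamma\tilde F}{\pi\beta\sqrt\lambda\,(1+\lambda c^2/\beta^2)}=\frac{\Gamma F}{\pi\beta\sqrt\lambda}+O(\sqrt\lambda).$$

The rest of the measure contributes an exponentially small term. Therefore

$$S(t)=\frac{\Gamma F}{\beta\sqrt{\pi t}}+O(t^{-3/2}).$$

We insert this in Eq. (12), put $y=\omega t_r$, and use the standard polylogarithm expansion

$$\sum_{m\ge1} m^{-1/2}e^{-imy}=(1-i)\sqrt{\pi/2y}+\text{real constant}+O(y).$$

The $O(t^{-3/2})$ remainder contributes $O(1)$ to $X$. It contributes only $O(\sqrt y)$ to $B$, because $|\sin my|\le\min(1,my)$. Thus

$$B=\frac{F\,{\rm Re}\,\Gamma}{\beta t_r\sqrt{2\omega}}\,[1+O(\omega)],\qquad X=B\,[1+O(\sqrt\omega)].$$

Together with Eq. (3), this proves Eq. (5). It also shows that the $-\pi/4$ phase observed in Ref. [1] is the low-frequency limit for every $K$. The coefficient of the $O(\omega)$ term depends on the film, so it must be covered by $\eta$ or removed by extrapolation in $\omega$.

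*Comparison of the ns and μs responses.* Consider a film in exact local equilibrium, $n=0$. Its transient at delay $t$ and its μs signal have the form

$$U={\rm Re}(\Gamma G_U),\qquad B={\rm Re}(\Gamma G_B),$$

where $G_U$ and $G_B$ do not depend on $\Gamma$. By the preceding results, $NG_U/G_B\to\Lambda$ for small $t$ and $\omega$.

If ${\rm Im}\,\Lambda\ne0$, the real-linear map $\Gamma\mapsto(U,B)$ is invertible in this regime. *Every pair of amplitudes is then compatible with instantaneous equilibration.* Prescribing smooth curves $U(T)$ and $B(T)$ merely gives a locally solvable differential equation for the complex index as a function of temperature.

The effect is large for realistic films. Take $d$ equal to the penetration depth, as in Ref. [1], and neglect reflection at the substrate. Let the real and imaginary parts of the index have the ratio $\pi$, as for $2.2+0.7i$. Then $a\propto e^{-z/d}$ and $w\propto e^{-(1-i\pi)z/d}$, which gives

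$$\Lambda=\coth(1)\,\frac{1-i\pi}{2-i\pi}\approx1.124-0.297i,\qquad \frac{NU}{B}\approx1.124+0.297\tan\varphi .$$

A change of $\varphi$ from $-45^\circ$ to $-70^\circ$ lowers $U/B$ by a factor of 2.7. A peak can therefore appear in the μs response and be missing at 250 ps without any slow reservoir.

*Application.* The following is an illustration with assumed inputs, since Ref. [1] gives neither $\varphi$ nor a numerical thickness. We use its $t_r=12.5$ ns and $\omega/2\pi=200$ kHz. We assume $d=100$ nm, $C=3.1\times10^6$ J m⁻³K⁻¹, $\beta=5.4\times10^3$ J m⁻²K⁻¹s$^{-1/2}$ and the value of $\Lambda$ above. Then $N=2.9$.

Near 240 K the reported background is nearly ten times the transient magnitude $U_m$. We take $B=9U_m$ and use only the fact that the transient lies between $-U_m$ and $U_m$. We allow a further $0.2U_m$ for transport and noise, so that $\varepsilon=1.2U_m$, and a 10% calibration error.

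For $\varphi=0$, Eq. (5) gives $|x|=3.5U_m$. With $L=250$ ps, Eq. (8) then yields $\tau_{\rm eq}\gtrsim0.3$ ns for an energy-like probe and any number of reservoirs. For $n=2$ with arbitrary signs it yields about 0.09 ns. For $\varphi\approx-70^\circ$ the equilibrium level falls inside the observed range and no bound follows.

Equation (8) also fixes the accuracy needed to establish $\tau_{\rm eq}\ge1$ ns from equally spaced samples of a 250-ps plateau. The ratio $(|x|-\eta)/\varepsilon$ must exceed about 8 for $n=1$, 260 for $n=2$, and $1.4\times10^4$ for $n=3$.

## IV. Conclusion

We obtained a necessary and sufficient test for slow equilibration from $n+1$ samples of a photoinduced reflectivity transient. It needs data at only one temperature. It holds for arbitrary couplings, for optical coefficients of either sign and at finite noise, and it can establish times much longer than the delay window.

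The different temperature dependences of the ns and μs responses do not by themselves prove slow equilibration. Once the phase $\varphi$ is known, the same two signals give a quantitative bound.

We have not proved that the film of Ref. [1] needs a full nanosecond to equilibrate. The published numbers support about 0.3 ns under the stated assumptions. A definite result requires a measurement of $\varphi$ and an independent upper bound on $\ell$. A second optically active layer, such as the strained layer proposed in Ref. [1], would need its own calibration.
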